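# Completeness of the Darboux transformation, and the solutions it misses, for an equation in 2+1 dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the solutions of the Fokas system that have only movable poles and whose τ-function is an exponential polynomial in $x$, with coefficients depending arbitrarily on $y,t$ and exponents on $y$. Each of them is proved to be a finite Darboux transform of a zero seed, a plane wave, or a rational seed with Gaussian phase. The first two seeds account for all such solutions of Hirota form. The nondegenerate Gaussian seeds correspond exactly to the trajectories of a Calogero–Moser system in a forced Kepler field. When their focus moves, no chain of Darboux transformations connects them to the first two seeds.

**PACS numbers:** 02.30.Ik, 05.45.Yv

## 1. Introduction

Truncated Painlevé expansions, Darboux transformations and Hirota's method all produce explicit solutions of integrable equations from a simple seed. They do not tell us whether other solutions of the same kind have been missed. We address this question for

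$$m_y+u\omega=0,\qquad u_t+u_{xx}+2m_xu=0,\qquad \omega_t-\omega_{xx}-2m_x\omega=0.\tag{1.1}$$

This system is a reduction of the self-dual Yang–Mills equations [1]. For $t=-iT$ and $\omega=\pm\bar u$ it is the Fokas system [2].

Solitons and dromions were found by the bilinear method in [3]. Estévez [4] used the singular manifold method to derive the Lax pair, a binary Darboux transformation and the τ-function of its second iteration, and applied them to the seeds $m=0$ and $m=\text{const}\cdot y$. Lumps [5], and higher-order breathers and semi-rational solutions [6], followed. For the Boiti–Leon–Pempinelli form of (1.1), iterated Darboux transformations were given in [7]. Its Lie reductions and several differential constraints, which cover the pole-free Gaussian backgrounds below, were treated in [8]. To our knowledge, no completeness theorem for the Darboux transformation of (1.1) has been published.

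We call a solution **solitonic** if

$$m_x=(\ln\tau)_{xx},\qquad \tau=\sum_\nu p_\nu(x,y,t)\,e^{a_\nu(y)x},\tag{1.2}$$

where the sum is finite, the $p_\nu$ are polynomials in $x$, and no root $x=q(y,t)$ of $\tau$ is independent of $y$. No form is prescribed for $u$ and $\omega$, or for the dependence of $p_\nu$ on $y$ and $t$.

All functions are complex and holomorphic on a polydisc, which we shrink when convenient. The results therefore hold near each point of a dense open set. We identify solutions related by $m\to m+c(t)$ or $(u,\omega)\to(\gamma(y)u,\omega/\gamma(y))$. The symmetry $(u,\omega,t)\to(\omega,u,-t)$ is called *reflection*.

The closest earlier classification is that of the rational solutions of the KP equation [9, 10]. The pole condition of Section 3 is known [11], and Section 4 adapts the invariant-subspace idea of Berest and Chalykh [12].

Section 2 puts Darboux transformations in operator form. Sections 3 and 4 show that $\tau$ is a Wronskian, and Section 5 identifies the seed (Theorem 1). Section 6 describes the solutions, including the new family (Theorems 2 and 3).

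## 2. Lax pair and Darboux transformations

### 2.1 The Lax pair

Put $\partial=\partial_x$, $U=2m_x$, and

$$H=\partial_t-\partial^2,\qquad L=H-U,\qquad S=\omega\,\partial^{-1}u.$$

For arbitrary $u,\omega,U$,

$$[\partial_y-S,L]=-U_y-2(u\omega)_x+(L\omega)\partial^{-1}u+\omega\,\partial^{-1}(u_t+u_{xx}+Uu),\tag{2.1}$$

which vanishes on solutions of (1.1). An *eigenfunction* is a solution $\psi$ of the Lax pair of [4], written as

$$L\psi=0,\qquad \psi_y=\omega\chi,\qquad \chi_x=u\psi,\qquad \chi_t=u\psi_x-u_x\psi.\tag{2.2}$$

We use some standard rules for pseudo-differential operators [13]. Here $B$ is a differential operator in $x$, $B^*$ is its formal adjoint, and the subscript $-$ denotes the part of negative order.

- $(B\,g\partial^{-1}h)_-=(Bg)\partial^{-1}h$ and $(g\partial^{-1}h\,B)_-=g\partial^{-1}(B^*h)$.
- If $\sum g_i\partial^{-1}h_i=0$ and the $h_i$ are linearly independent as functions of $x$, then all $g_i=0$.
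- If $B$ has positive order, then $B^{-1}=\sum g_i\partial^{-1}\tilde g_i$, where the $g_i$ form a basis of $\ker B$.

### 2.2 Operator form of the transformation

Let $\psi_1,\dots,\psi_N$ be eigenfunctions of a seed $(u_0,\omega_0,m_0)$, with $x$-Wronskian $W\ne0$. Let $D$ be the monic operator of order $N$ that annihilates them. The $N$-fold Darboux transform [7, 13, 14] is

$$m=m_0+\frac{W_x}{W},\qquad \omega=D\omega_0,\qquad u=-\frac{\det(\psi_i,\partial\psi_i,\dots,\partial^{N-2}\psi_i,\chi_i)}{W}.\tag{2.3}$$

For $N=0$ it is the identity. The binary transformation $m\to m+\phi_x/\phi$ of [4] is the step $N=1$ with $\psi^+$, followed by the inverse of the step with $\psi^+/\phi$.

We claim that, for $\omega\neq0$, (2.3) is equivalent to the existence of a monic differential operator $D$ with

$$LD=DL_0,\qquad D_y=SD-DS_0,\qquad \omega=D\omega_0,\qquad u_0=D^*u.\tag{2.4}$$

The last relation says that $uD=u_0+\partial B$, where $B=u\partial^{N-1}+\cdots$ is differential. Let $C$ be the differential part of $DS_0$, so that $D(\omega_0\chi)=\omega\chi+C\psi$ whenever $\chi_x=u_0\psi$. The second relation then reads $D_y=\omega B-C$.

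• Assume (2.3), and define $B$, of order less than $N$, by $B\psi_i=-\chi_i$. By Cramer's rule its coefficient of $\partial^{N-1}$ is $u$. The operators $LD-DL_0$, $uD-u_0-\partial B$ and $D_y-\omega B+C$ have order less than $N$ and annihilate every $\psi_i$, so they vanish. This is (2.4). The system (1.1) follows from $L\omega=0$, from (2.1), and from the coefficient of $\partial^{N-1}$ in $D_y$.

• Assume (2.4). The first relation shows that $L_0$ preserves $\ker D$. Solving linear ODEs in $t$ gives two consequences of that relation alone: $\ker D$ has a basis $\psi_i$ with $L_0\psi_i=0$, and $D$ maps $\ker L_0$ onto $\ker L$.

Put $\chi_i=-B\psi_i$ and $\eta_i=\psi_{iy}-\omega_0\chi_i$. Then $\chi_{ix}=u_0\psi_i$, $D\eta_i=0$, and

$$L_0\eta_i=-\varepsilon_i\omega_0,\qquad \varepsilon_i=\chi_{it}-u_0\psi_{ix}+u_{0x}\psi_i,\qquad \varepsilon_{ix}=0.$$

Applying $D$ gives $\varepsilon_i\omega=0$. Hence $\varepsilon_i=0$ and $\eta_i=\sum_j c_{ij}(y)\psi_j$. A $y$-dependent change of basis makes every $\eta_i$ zero. The $\psi_i$ are then eigenfunctions, and (2.3) holds.

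## 3. The singular manifold

Fix a solitonic solution. If $u\omega=0$, then $m_{xy}=0$, so $\tau$ has no roots and is a single exponential in $x$. The solution then has $m=0$ and, up to reflection, $u=0$. From now on $I=u\omega\ne0$.

Let $\mathcal F$ be the field of meromorphic functions of $(y,t)$, and $\Gamma$ the additive group generated by the $a_\nu(y)$. The ring

$$\mathcal R=\bigoplus_{a\in\Gamma}\mathcal F[x]\,e^{ax}$$

is a Laurent polynomial ring over $\mathcal F[x]$, so it has unique factorization. Let $\mathcal K$ be its field of fractions.

Put $v=\omega_x/\omega$. From (1.1), $I_t=(2Iv-I_x)_x$. Hence, for some $c,c_1\in\mathcal F$,

$$I=-(\ln\tau)_{xy}+c,\qquad 2Iv=I_x-(\ln\tau)_{yt}+c_tx+c_1.\tag{3.1}$$

Thus $I,v\in\mathcal K$. The equation for $\omega$ gives

$$v_t=(v_x+v^2+U)_x.\tag{3.2}$$

### 3.1 Leading terms at the poles

Let $\pi$ be a prime factor of $\tau$, of multiplicity $\mu$. Since $\pi$ has roots, it does not divide $\pi_x$. Since these roots move with $y$, it does not divide $\pi_y$.

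The $\pi$-adic completion of $\mathcal K$ is therefore a field of formal Laurent series in a variable $z$ with $z_x=1$, whose coefficients are annihilated by $\partial$. We write $z_t=-q_t$ and $z_y=-q_y\ne0$, as if $z=x-q(y,t)$. Then

$$U=-2\mu z^{-2}+\alpha_0+\alpha_1z+\cdots,\qquad I=-\mu q_yz^{-2}+O(1),$$

and (3.1) gives $v=-z^{-1}+v_0+\cdots$. The coefficients of $z^{-3},z^{-2},z^0$ in (3.2) yield

$$\mu=1,\qquad q_t=-2v_0,\qquad q_{tt}=-2\alpha_1.\tag{3.3}$$

Let $k$ be an indeterminate and put

$$L_k=e^{-kx-k^2t}Le^{kx+k^2t}=L-2k\partial.$$

For $f=f_{-1}z^{-1}+f_0+\cdots$ define $\Lambda(f)=(q_t+2k)f_{-1}+2f_0$. Expansion gives $L_kf=\Lambda(f)z^{-2}+O(z^{-1})$, and

$$\Lambda(f)=0\ \Longrightarrow\ \Lambda(L_kf)=-(q_{tt}+2\alpha_1)f_{-1}=0.\tag{3.4}$$

### 3.2 Leading terms at infinity

Fix a total order on the group $\Gamma$. The leading term of an element of $\mathcal R$ is its term $cx^de^{ax}$ with $(a,d)$ lexicographically largest. We write $\operatorname{ord}f=(a,d)$ and extend these notions to quotients.

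The notation $f=O(x^j)$ means $\operatorname{ord}f\le(0,j)$, and *bounded* means $O(1)$. Bounded elements form a ring closed under all three derivatives. If $f$ has leading exponent $a$, then $f_x/f=a+O(x^{-1})$. In particular $I$ is bounded and $U=O(x^{-2})$.

Suppose that $v$ is unbounded. Then $2vv_x$ dominates every other term of (3.2) unless $\operatorname{ord}v=(0,1)$. So $v=\alpha x+\beta+O(x^{-1})$ with $\alpha_t=2\alpha^2$ and $\beta_t=2\alpha\beta$. This means that

$$v=\frac{G_x}{G}+O(x^{-1}),\qquad G=s^{-1/2}\exp\Big(-\frac{(x-x_0(y))^2}{4s}\Big),\qquad s=t-t_0(y).\tag{3.5}$$

We call $(x_0,t_0)$ the *focus*.

## 4. τ-functions and Wronskians

Multiply $\tau$ by a unit of $\mathcal R$ so that its leading exponent is $0$, with monic polynomial coefficient $p_0$. Let $\mathcal M$ consist of the quotients $f=F/\tau$, with $F\in\mathcal R\otimes\mathcal F(k)$, such that:

1. $\Lambda(f)=0$ at each prime factor of $\tau$;
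2. the exponents of $F$ lie in twice the convex hull, in $\Gamma\otimes\mathbb R$, of those of $\tau$;
3. $\deg_xF\le2\deg_x\tau$.

This space has finite dimension over $\mathcal F(k)$ and contains $\tau$. It is also invariant under $L_k$. Indeed, by (3.4), $F'=\tau L_kf$ has no denominator and condition 1 persists. Conditions 2 and 3 persist because $\tau^2F'$ is linear in $F$ and quadratic in $\tau$ and their $x,t$-derivatives, while degrees and Newton polytopes add under multiplication.

• **Separation of exponents.** We have $L_k(cf)=c_tf+cL_kf$ for $c\in\mathcal F(k)$, and $L_k$ does not raise $\operatorname{ord}$. The filtration by $\operatorname{ord}$ is thus a composition series of the differential module $\mathcal M$, with one-dimensional factors.

On a factor with exponent $a$, $L_k$ acts on the leading coefficient as $\partial_t-a^2-2ka$. Factors with different $a$ are not isomorphic, because $c_t/c$ stays finite as $k\to\infty$. Reversing the order of $\Gamma$ gives a second composition series of the same kind.

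Let $\mathcal M_+$ consist of the elements with leading exponent $\le0$. Let $\mathcal M_-$ consist of those whose leading exponent for the reversed order is $\ge0$. Both inequalities refer to the original order. By the Jordan–Hölder theorem, $\mathcal M_0=\mathcal M_+\cap\mathcal M_-$ has only factors with $a=0$. It has all of them, since $\mathcal M/\mathcal M_0$ embeds in $\mathcal M/\mathcal M_+\oplus\mathcal M/\mathcal M_-$. The values of $\operatorname{ord}$ on $\mathcal M_0$ are therefore exactly its values of the form $(0,d)$ on $\mathcal M$.

• **A bounded solution.** We have $L_k^j\tau=(-2k)^j\partial^j\tau$ plus lower powers of $k$. For $0\le j\le\deg p_0$, the polynomial parts of these elements, taken modulo $O(x^{-1})$, are thus a basis of the polynomials of degree at most $\deg p_0$. Some combination equals $1+O(x^{-1})$, so the value $(0,0)$ is attained.

Take $f\in\mathcal M_0$ of least order $(0,d)$, with leading coefficient $1$. Then $d\le0$. Since $L_kf\in\mathcal M_0$ has lower order, $L_kf=0$.

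• **The intertwining operator.** Let $\Delta\in\mathcal F[k]$ be the monic least common denominator of the coefficients of $\tau f$. Put

$$P(k)=\Delta f=\sum_{j=0}^NP_jk^j,\qquad P_N\neq0.$$

Since $L_kP=(\Delta_t/\Delta)P$ is polynomial in $k$, $\Delta$ divides $\Delta_t$. Hence $\Delta_t=0$ and $L_kP=0$.

The coefficient of $k^{N+1}$ gives $P_N\in\mathcal F$. It follows that $d=0$, $P=\Delta+O(x^{-1})$ and $P_N=1$. Thus $D=\sum P_j\partial^j$ is monic with bounded coefficients, and $LD=DH$.

Apply the same argument to the reflected solution and take the adjoint. This gives a monic $E$, with bounded coefficients, such that $HE=EL$.

• **The kernel.** An operator $\sum c_j\partial^{-j}$ commutes with $H$ exactly when

$$2c_{j+1,x}=c_{j,t}-c_{j,xx}.\tag{4.1}$$

Its coefficients are then polynomials in $x$. If they are bounded, they depend on $y$ alone. Consequently

$$ED=p(\partial),\tag{4.2}$$

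where $p$ is a polynomial with coefficients depending on $y$.

We call *quasi-exponential* a finite sum of terms $c(y)\,\partial_k^je^{kx+k^2t}|_{k=k(y)}$. By (4.2), $\ker D$ has a basis of quasi-exponentials. Comparing the coefficients of $\partial^N$ in $LD=DH$, we conclude that *$m_x=(\ln W)_{xx}$, where $W$ is a Wronskian of quasi-exponentials.*

We adjoin the roots of $p$ to $\Gamma$ and extend the order. If $P(\kappa)=0$ for some $\kappa(y)$, we remove the right factor $\partial-\kappa$ from $D$, which preserves all the properties above. We may therefore assume that

$$P(\kappa)\ne0\quad\text{for every }\kappa(y),\tag{4.3}$$

and likewise for $E^*$.

## 5. Identification of the seed

It remains to determine the dependence on $y$. Define

$$S_0=D^{-1}(SD-D_y).\tag{5.1}$$

This operator has negative order. By (2.1) it commutes with $H$, so its coefficients are polynomials in $x$.

### 5.1 Bounded $v$

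Here $S=(\partial-v)^{-1}I$ has bounded coefficients, and so does $S_0$. By (4.1), $S_0=\sigma(\partial)$ has coefficients depending only on $y$. Put $h=D^*u$ and $g=E\omega$. Taking negative parts in (5.1) and using (4.2),

$$(D\sigma(\partial))_-=\omega\,\partial^{-1}h,\qquad (p(\partial)\sigma(\partial))_-=g\,\partial^{-1}h.\tag{5.2}$$

• If $h=0$, then $p\sigma$ and $P\sigma$ are polynomials in $k$. By (4.3), the rational function $\sigma$ has no poles, so $\sigma=0$. Choose $\omega_0$ with $H\omega_0=0$ and $D\omega_0=\omega$. Then (2.4) holds with $u_0=m_0=0$.

• If $g=0$, reflection leads back to the preceding case, since $u_x/u=I_x/I-v$ is also bounded.

• If $gh\ne0$, then $g\partial^{-1}h=gh\,\partial^{-1}-gh_x\partial^{-2}+\cdots$ has coefficients depending only on $y$. So $h_x/h=-\kappa(y)$. Since $h_t+h_{xx}=0$, we get $h=\gamma(y)e^{-\kappa x-\kappa^2t}$. By (5.2), $\sigma$ is rational and

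$$P(k)\sigma(k)-\frac{\omega h}{k-\kappa}$$

is a polynomial in $k$. Now (4.3) forces $\sigma=\rho(y)/(k-\kappa)$, with $\rho P(\kappa)=\omega h$. Then (2.4) holds with $u_0=h$ and $\omega_0=\rho/h$.

### 5.2 Unbounded $v$

Now $\omega\notin\mathcal K$. By (3.5), $\partial^j\omega/\omega$ and $\partial^ju/u$ have order exactly $(0,j)$. Hence $E\omega\ne0$ and $D^*u\ne0$.

Let $V$ be spanned by the elements of $\ker D$ that have a single exponent, that is, are a polynomial times one exponential. This space is invariant under $H$. The monic operator $D_0$ with kernel $V$ has coefficients rational in $x$, and $D=D_1D_0$. The operators

$$L_1=D_0HD_0^{-1}=H-2(\ln\operatorname{Wr}V)_{xx},\qquad S_1=(D_0S_0+D_{0y})D_0^{-1}$$

also have rational coefficients, and

$$LD_1=D_1L_1,\qquad D_{1y}=SD_1-D_1S_1.\tag{5.3}$$

• **$S_1$ has rank one.** By (5.3), $(\partial-v)D_1S_1$ is differential. Let $B$ be the monic differential operator of least order $r$ for which $BS_1$ is differential. Its coefficients solve linear algebraic equations over $\mathcal F(x)$, so they are rational.

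We can write $S_1=\sum_{i=1}^rg_i\partial^{-1}h_i$, where the $g_i$ span $\ker B$. The $h_i$ are independent because $r$ is minimal. Negative parts in (5.3) give

$$\sum_i(D_1g_i)\,\partial^{-1}h_i=\omega\,\partial^{-1}(D_1^*u)\ne0.$$

Applying $\partial-v$ shows that $D_1$ maps $\ker B$ onto the line spanned by $\omega$.

This map is injective. An element of its kernel is $D_0\psi$ with $\psi\in\ker D$. Split $\psi=\sum\psi^{(j)}$ according to exponents. Since $BD_0$ has rational coefficients, each $D_0\psi^{(j)}$ lies in $\ker B$. So $D\psi^{(j)}$ is a multiple of $\omega$. It also belongs to $\mathcal K$, and must therefore vanish. Thus $\psi\in V$ and $D_0\psi=0$.

Hence $r=1$ and $S_1=\omega_1\partial^{-1}u_1$, with $\omega=D_1\omega_1$ and $u_1=D_1^*u$. We have $L_1^*u_1=0$ and $[\partial_y-S_1,L_1]=0$. By (2.1), $u_1$ and $\omega_1$ define a solution of (1.1), and (2.4) holds with this solution as seed.

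• **Form of the seed.** The functions $u_1\omega_1$ and $\omega_{1x}/\omega_1$ are rational in $x$. So are the coefficients of $ED_1=p(\partial)D_0^{-1}$. The nonzero heat solution $g=ED_1\omega_1$ is therefore a rational multiple of $\omega_1$.

Its logarithmic derivative is rational and unbounded, and solves (3.2) with $U=0$. Balancing the most singular terms shows that its poles are simple, with residue $1$. At infinity it has the form (3.5). Thus $g/G$ is a polynomial in $x$, and $\omega_1/G$ is rational.

We have proved the following.

**Theorem 1.** *Up to reflection, every solitonic solution of (1.1) is an $N$-fold Darboux transform (2.3), $N\ge0$, of one of these seeds:*

- *a **zero seed**: $u_0=m_0=0$ and $H\omega_0=0$;*
- *a **plane-wave seed**: $\omega_0=e^{\kappa x+\kappa^2t}$, $u_0=\rho/\omega_0$ and $m_0=-\int\rho\,dy$, with arbitrary $\kappa(y)$ and $\rho(y)\neq0$;*
- *a **Gaussian seed**: a solution in which $\omega_0/G$ and $u_0G$ are nonzero rational functions of $x$, and $\tau$ is a Wronskian of quasi-exponentials with one exponent each.*

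*In the first two cases the eigenfunctions are quasi-exponentials. If $\omega$ is itself a quotient of sums of the form (1.2), as in Hirota's ansatz, only these two cases occur.*

## 6. Solutions

### 6.1 Line solitons, breathers and lumps

For a plane-wave seed, (2.2) reduces to $H\psi=0$ and $(\partial-\kappa)\psi_y=\rho\psi$. These equations split according to exponents. Substitute $\psi=\sum_{j\le d}c_j(y)\partial_k^je^{kx+k^2t}$ at $k=k(y)$, with $c_d\neq0$.

• If $k\ne\kappa$, the term of highest degree forces $k'=0$. The solutions are the constant linear combinations of

$$\partial_k^j\exp\Big(kx+k^2t+\int\frac{\rho\,dy}{k-\kappa}\Big).\tag{6.1}$$

• If $k=\kappa$, it forces the resonance $\rho=(d+1)\kappa'$. Then $c_d(y)$ is arbitrary, and

$$c_j=\frac{(j+1)\,c_{j+1}'}{(d-j)\,\kappa'},\qquad j<d.\tag{6.2}$$

Wronskians of sums of these functions exhaust the second case of Theorem 1. The line solitons of [4] have $\kappa=0$, constant $\rho$ and $j=0$.

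### 6.2 Dromions

For a zero seed, $\chi_i=\chi_i(y)$ and $\psi_{iy}=\chi_i\omega_0$. After a constant change of basis, $\chi_1,\dots,\chi_r$ are linearly independent and the other $\chi_i$ vanish. Here $r\ge1$ when $u\ne0$. The eigenfunctions with $\chi_i=0$ do not depend on $y$; call them $\varphi_1,\dots,\varphi_l$.

Choose $c_1(y),\dots,c_r(y)$ so that $\sum c_i\chi_i^{(j)}$ equals $0$ for $j<r-1$ and $(-1)^{r-1}$ for $j=r-1$. Put $f=\sum c_i\psi_i$. Then

$$\partial_y^jf=\sum_i c_i^{(j)}\psi_i\quad(j<r),\qquad \partial_y^rf=\sum_i c_i^{(r)}\psi_i+\omega_0.$$

In the basis $\varphi_i,\partial_y^jf$ with $j<r$, (2.3) becomes

$$m=(\ln\tau_r)_x,\qquad u=-\frac{\tau_{r-1}}{\tau_r},\qquad \omega=\frac{\tau_{r+1}}{\tau_r},\tag{6.3}$$

where $\tau_r=\operatorname{Wr}(\varphi_1,\dots,\varphi_l,f,f_y,\dots,\partial_y^{r-1}f)$. The first case of Theorem 1 is thus exhausted by a formula without quadratures, in which $f$ is an arbitrary quasi-exponential.

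### 6.3 Gaussian seeds

We use Wilson's theorem [10] in the following form. Let $D_0$ be the monic operator whose kernel is spanned by independent quasi-exponentials with single exponents $k_i$. Then there are $n\times n$ matrices $A$ and $X=X(0)-2tA$, a column $\mathbf b$ and a row $\mathbf c$, such that

$$[X,A]+\mathbf b\mathbf c=1,\qquad \frac{e^{-kx}D_0e^{kx}}{\prod(k-k_i)}=\Psi:=1-\mathbf cR(k-A)^{-1}\mathbf b,\tag{6.4}$$

where $R=(x-X)^{-1}$. Up to an exponential factor, $\tau=\det(x-X)$.

Conversely, the constraint in (6.4) alone implies $L_k\Psi=0$. Indeed, it gives $U=-2\mathbf cR^2\mathbf b$, and $L(\mathbf cRF)=2\mathbf cR^2(F_x-AF)$ for any vector $F$ with $HF=0$.

• **Dependence on $y$.** The vectors $\mathbf b$ and $\mathbf c$ are cyclic for the pair $X,A$, because $[X,A]=1$ is impossible on a nonzero space of finite dimension. In a suitable basis, the quadruple is therefore a rational function of the numbers $\mathbf c\,w(X,A)\,\mathbf b$, where $w$ runs over words. By the constraint, these are polynomials in the coefficients $\mathbf cX^iA^j\mathbf b$ of $\Psi$.

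It follows that the quadruple can be chosen holomorphic in $y$. It also follows that a variation preserving the constraint and fixing $\Psi$ is an infinitesimal conjugation.

The same holds for a variation fixing $U$. In that case $L_k\delta\Psi=0$. The leading coefficient of $\delta\Psi$ in $1/k$ is then independent of $x$ and vanishes at infinity, so $\delta\Psi=0$.

• **The fields.** Write $X=x_0+Q-2sA$, so that $\tau=\det(-Q)$ at the focus. At fixed $y$, make the Appell transformation

$$\hat x=\frac{x-x_0}{s},\qquad \hat t=-\frac1s,\qquad \omega=G\hat\omega,\qquad u=\frac{\hat u}{sG}.$$

It preserves the last two equations of (1.1), with $(X,A)$ replaced by $(-2A-\hat tQ,\;Q/2)$.

Let $\hat D$ be the differential operator with symbol $\det(k-Q/2)\hat\Psi$, and let $\hat E$ be the adjoint of its reflected counterpart. Then $\hat\omega=\hat Df$ for some heat solution $f$. By (4.1), $\hat E\hat D$ has constant coefficients. The function $\hat E\hat Df$ is a heat solution rational in $\hat x$, hence a polynomial. So $f$ is a quasi-exponential, and only its polynomial part contributes to $\hat\omega$. The same reasoning applies to $\hat u$. *Every Gaussian seed is thus determined, at each $y$, by its focus, a quadruple (6.4), and one forward and one backward heat polynomial.*

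Suppose now that $\det Q\ne0$. Then $\hat\omega$ and $\hat u$ have the same degrees at infinity as these two polynomials. The rational function $u\omega$ is bounded, because $(u\omega)_x=-m_{xy}$ decays. Both polynomials are therefore constants, and

$$\omega=G\,\big(1+2s\,\mathbf cRQ^{-1}\mathbf b\big),\qquad u=\frac{\rho(y)}{sG}\,\big(1-2s\,\mathbf cQ^{-1}R\,\mathbf b\big).\tag{6.5}$$

• **The equation in $y$.** From $[X,Q]=2s(1-\mathbf b\mathbf c)$ we obtain

$$[R,Q]=2s(R^2-R\mathbf b\mathbf cR),\qquad Q^{-1}\mathbf b\mathbf c\,Q^{-1}=Q^{-2}-\frac{[Q^{-1},X]}{2s}.$$

Using these identities in turn,

$$u\omega=\frac\rho s-4\rho s\,\mathbf cQ^{-1}R^2Q^{-1}\mathbf b=\frac\rho s-4\rho s\operatorname{tr}(R^2Q^{-2}).$$

Hence $m_y=-u\omega$ holds exactly when

$$m=\operatorname{tr}R-\int\frac{\rho\,dy}{t-t_0(y)}\tag{6.6}$$

and $\operatorname{tr}(R^2X_y)=4\rho s\operatorname{tr}(R^2Q^{-2})$. The last condition is satisfied if $X_y=4\rho sQ^{-2}$, that is, if

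$$Q'=-x_0'-2t_0'A,\qquad A'=-2\rho\,Q^{-2},\qquad \mathbf b'=0,\quad\mathbf c'=0.\tag{6.7}$$

This flow preserves the constraint. The $y$-derivative of any other admissible quadruple differs from (6.7) by a variation fixing $U$, which a change of basis removes. We have proved:

**Theorem 2.** *The Gaussian seeds whose τ-function does not vanish at the focus are exactly (6.5)–(6.6). Here $x_0(y)$, $t_0(y)$ and $\rho(y)\neq0$ are arbitrary, and $Q,A$ solve (6.7) with $[Q,A]+\mathbf b\mathbf c=1$.*

If $t_0'\ne0$, we may reparametrize $y$ so that $t_0=y$. Then $Q''=4\rho Q^{-2}-x_0''$. The eigenvalues $z_j$ of $Q$, when distinct, obey

$$z_j''=\frac{4\rho(y)}{z_j^2}-x_0''(y)-\sum_{l\ne j}\frac{8}{(z_j-z_l)^3}.\tag{6.8}$$

So the $n$-particle Calogero–Moser system in a Kepler field, with arbitrarily varying strength and forcing, is an exact reduction of (1.1). The Appendix proves that these solutions cannot be generated from the usual seeds:

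**Theorem 3.** *If $t_0'\ne0$, the solutions of Theorem 2 cannot be reached from a zero or plane-wave seed by any finite chain of transformations (2.3), their reflected versions and their inverses, whatever eigenfunctions are used.*

### 6.4 A nonsingular solution with moving focus

Take $n=2$, $t=-iT$, $t_0=-iy$, $x_0=0$ and $\rho=-ir(y)$, with $r>0$ arbitrary. Put $\mathbf c=\mathbf b^{\mathsf T}=(\sqrt2,0)$ and

$$Q=\begin{pmatrix}\alpha&\beta\\-\bar\beta&\alpha\end{pmatrix},\qquad \alpha\in\mathbb R,\qquad \delta=\alpha^2+|\beta|^2.$$

The system (6.7) and its constraint become

$$\alpha''=-\frac{4r(\alpha^2-|\beta|^2)}{\delta^2},\qquad \beta''=\frac{8r\alpha\beta}{\delta^2},\qquad \operatorname{Im}(\bar\beta\beta')=-1.\tag{6.9}$$

Put $\theta=T-y$, $\xi=x-\alpha-\theta\alpha'$ and $\zeta=\beta+\theta\beta'$. For $\theta>0$, (6.5) gives $\omega=\bar u$ and

$$u=\sqrt{\frac r\theta}\;e^{ix^2/4\theta}\left[1+\frac{4i\theta\,(\alpha\xi+\beta\bar\zeta)}{\delta\,(\xi^2+|\zeta|^2)}\right].\tag{6.10}$$

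The denominator never vanishes, since $\operatorname{Im}(\bar\zeta\beta')=\operatorname{Im}(\bar\beta\beta')=-1$.

Every solution of (6.9) exists for all real $y$. To see this, put $\ell=|\beta|$. On a bounded interval,

$$\ell''\ge\ell^{-3}-4r\ell^{-2}\ge\tfrac12\ell^{-3}-C.$$

As $y$ increases, $\ell'$ is thus bounded below, and $\ell$ is convex wherever it is small. While $\ell$ decreases, $\ell'^2+\frac12\ell^{-2}+2C\ell$ does not increase. So $\ell$ stays away from zero, and the right-hand sides of (6.9) remain bounded. The argument for decreasing $y$ is the same.

Finally set $y=-e^{-Y}$ and multiply $u$ by $(dy/dY)^{1/2}$. The result solves the Fokas system and is smooth on the whole $(x,Y)$ plane for all $T\ge0$.

## Conclusions

• Every solitonic solution of (1.1) is a finite Darboux transform of a zero, plane-wave or Gaussian seed.

• For those of Hirota form, the Darboux method is complete, provided the plane wave may depend on two arbitrary functions of $y$. Formulas (6.1)–(6.3) give them all.

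• The nondegenerate Gaussian seeds correspond exactly to the solutions of (6.7). Those with a moving focus lie outside the iteration of [4] from its seeds, and include nonsingular solutions of the Fokas system.

• Fixed poles and exponents depending on $t$ have not been treated. Gaussian seeds with $\det Q\equiv0$ are covered by Theorem 1 and reduced to finitely many functions of $y$ in Section 6.3, but we have not put their equations in a closed form like (6.7).

## Appendix: proof of Theorem 3

Each transformation (2.3) conjugates $L$ and $\partial_y-S$ by a differential operator. A reflected transformation conjugates them by the inverse of an adjoint. A chain would therefore give a quotient $\Phi$ of differential operators with

$$L\Phi=\Phi H,\qquad \Phi_y=S\Phi-\Phi S_0,\qquad S_0=\rho_0(y)(\partial-\kappa)^{-1},\tag{A.1}$$

where $\rho_0=0$ for a zero seed.

With $D_0$ as in (6.4), $D_0^{-1}\Phi$ commutes with $H$. By (4.1), the coefficients of $\Phi$ are rational in $x$. As in Section 5.2, a left denominator of $\Phi$ can be found by linear algebra over $\mathcal F(x)$. Clearing denominators, we get $\Phi=B^{-1}C$ with $B,C\in\mathcal F[x,\partial]$. Then (A.1) gives

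$$C_yC^{-1}-B_yB^{-1}=BSB^{-1}-CS_0C^{-1}.\tag{A.2}$$

Assign degree one to both $x$ and $\partial$, and replace $\partial$ by $k$ in symbols. Since $[\partial,x]=1$, these operators and their quotients multiply like their commutative symbols, up to terms two degrees lower. Both terms on the left of (A.2) have degree at most $0$, so symbols determine the component of degree $-1$.

Let $B_0,C_0$ be the highest homogeneous parts of the symbols of $B,C$, and $B_1,C_1$ the parts one degree lower. The operator $S=(\partial-v)^{-1}u\omega$ has leading symbol $2\rho/(x+2sk)$. The component of degree $-1$ in (A.2) is therefore

$$\partial_y\left(\frac{C_1}{C_0}-\frac{B_1}{B_0}\right)=\frac{2\rho}{x+2(t-t_0(y))k}-\frac{\rho_0}{k}.$$

The right side has a simple pole in $x$ whose position depends on $y$. At such a position, the $y$-derivative of a rational function of $x$ is either regular or has a pole of order at least two. This contradiction proves the theorem. ∎
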